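\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}

\title{Symmetric conference matrices of order $mq^{2t}+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\equiv3\pmod4$ be a prime power and let $m=q+2$. We show that a
symmetric conference matrix of order $m+1$ gives one of order
$mq^{2t}+1$ for every $t\ge1$. Mathon proved this for $t=1$, and Seberry
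and Whiteman for $q=3$ and odd $t$. In particular, Verma's matrix of
order $86$ begins an infinite family, of orders $85\cdot83^{2t}+1$. The
same conclusion holds for prime powers $m=c(q+1)+1$, provided that $q$
and the power of $2$ dividing $q+1$ are large enough in terms of $c$.
The blocks of the matrices come from signed lines in the plane over the
ring $\F_q[T]/(T^t)$.
\end{abstract}

\section{Introduction}

Call a symmetric $n\times n$ matrix $C$ a \emph{symmetric conference
matrix} if its diagonal vanishes, its other entries are $\pm1$, and
$C^2=(n-1)I$. For $v=n-1>1$, its existence is equivalent to that of a
\emph{conference graph}, a strongly regular graph with parameters
$\bigl(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4\bigr)$, and it forces $v$
to be a sum of two squares with $v\equiv1\pmod4$ \cite[\S8.2]{BvM}.

Paley's construction covers the prime powers $v$. Products due to
Belevitch and Turyn \cite{Turyn} and partial difference sets due to
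Polhill \cite{Polhill} cover certain other perfect powers. Gritsenko
\cite{Gritsenko} found a matrix of order $66$, and Verma \cite{Verma}
recently found one of order $86$ by computer. The survey \cite{Survey}
also records the orders $118$, $154$, $186$ and $406$, and it lists two
families in which $v$ is neither a prime nor a perfect power. Mathon
\cite{Mathon} obtained $v=(q+2)q^2$ whenever $q\equiv3\pmod4$ is a prime
power and there is a symmetric conference matrix of order $q+3$. For
$q=3$, Seberry and Whiteman \cite{SW} extended this to $v=5\cdot3^{2t}$
with $t$ odd. We extend it to every such $q$ and every $t$, and we allow
factors other than $q+2$.

\begin{theorem}\label{thm:main}
Let $q\equiv3\pmod4$ be a prime power, let $c$ be a positive integer,
and put $m=c(q+1)+1$. Suppose that one of the following holds:
\begin{enumerate}
 \item[(a)] $c=1$, and there is a symmetric conference matrix of order
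 $m+1$;
 \item[(b)] $m$ is a prime power, $q\ge(2c)^{4c+1}$, and $q+1$ is
 divisible by a power of $2$ that is at least $4c$;
 \item[(c)] $(m,q)$ is $(17,7)$ or $(73,23)$.
\end{enumerate}
Then for every $t\ge1$ there is a symmetric conference matrix of order
$mq^{2t}+1$, and hence a conference graph on $mq^{2t}$ vertices.
\end{theorem}

Applied to the matrices of Paley, Mathon and Verma, part (a) gives, for
example, conference graphs on
\[
 13\cdot11^{2t},\quad 29\cdot27^{2t},\quad 45\cdot43^{2t},\quad
 61\cdot59^{2t},\quad 73\cdot71^{2t},\quad 85\cdot83^{2t},\quad
 109\cdot107^{2t}
\]
vertices. For $t\ge2$ these numbers lie in none of the families above.
The theorem has two limitations. It does not settle order $146$, now the
smallest open one \cite[Table~3]{Survey}. Also, although each pair
$(m,q)$ gives infinitely many orders unconditionally, we cannot prove
that there are infinitely many pairs. As with Mathon's theorem, this
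would follow from the usual conjectures on pairs of primes.

Section~\ref{sec:matrix} builds the matrix for every $t$ from one
auxiliary weighing matrix, which we call a lift. Its off-diagonal blocks
play the role of the regular sets of matrices in \cite{SW,SZ}, and its
diagonal block resembles the partial difference sets that Leung and Ma
\cite{LeungMa} obtained from local rings. Section~\ref{sec:lifts}
finds lifts in the three cases of Theorem~\ref{thm:main}, and
Section~\ref{sec:equiv} translates the result to related objects. The
only computer-found ingredient is Verma's matrix, which is needed for
the example $m=85$ alone.

\section{The matrix}\label{sec:matrix}

The symbols $I$, $J$ and $\one$ denote an identity matrix, an all-ones
matrix and an all-ones vector. A \emph{core} of order $m$ is a symmetric
$m\times m$ matrix $S$ with zero diagonal and other entries $\pm1$ that
satisfies
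\[
 S\one=0,\qquad S^2=mI-J.
\]
Equivalently,
$\left(\begin{smallmatrix}0&\one^\T\\ \one&S\end{smallmatrix}\right)$ is
a symmetric conference matrix. Every symmetric conference matrix takes
this form after some rows and the matching columns are negated. A
\emph{weighing matrix of weight $c$} is a square $(0,\pm1)$-matrix $W$
with $WW^\T=W^\T W=cI$.

Let $S$ be a core indexed by a set $X$ of size $m=2ck+1$. A \emph{lift
of $S$ of weight $c$} is a weighing matrix $W$ of weight $c$, with rows
and columns indexed by $X\times\{1,\dots,k\}$, such that
\begin{enumerate}
 \item[(i)] the map $((x,a),(y,b))\mapsto\{x,y\}$ is a bijection from
 the nonzero positions of $W$ to the $2$-subsets of $X$;
 \item[(ii)] each nonzero entry $W_{(x,a),(y,b)}$ equals $S_{xy}$.
\end{enumerate}

\begin{theorem}\label{thm:lift}
Let $q\equiv3\pmod4$ be a prime power. If some core of order
$m=c(q+1)+1$ has a lift of weight $c$, then there is a core of order
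$mq^{2t}$ for every $t\ge1$.
\end{theorem}

Fix $t$, and put $N=q^t$, $k=(q+1)/2$ and $R=\F_q[T]/(T^t)$. For
$u=\sum_{i<t}u_iT^i\in R$, let $\nu(u)$ be the least $i$ with
$u_i\ne0$, and let $\nu(0)=t$. Every nonzero $g\in R^2$ has the form
$T^jg_0+T^{j+1}g'$ with $j<t$ and $g_0\in\F_q^2\setminus\{0\}$. We call
the line $\langle g_0\rangle$ the \emph{direction} of $g$. There are
$q+1$ directions.

Let $\psi$ be a nontrivial additive character of $\F_q$. Define
$\phi\colon\F_q\to\{\pm1\}$ to be $-1$ on the nonsquares and $1$
elsewhere. The quadratic Gauss sums of $\F_q$ are $\pm\sqrt{-q}$, so
\begin{equation}\label{eq:phi}
 \sum_{a\in\F_q}\phi(a)=1,\qquad
 \Bigl|\sum_{a\in\F_q}\phi(a)\psi(\lambda a)\Bigr|^2=q+1
 \quad(\lambda\in\F_q^*).
\end{equation}
Put $F(u)=\prod_{i<t}\phi(u_i)$ for $u\in R$, and define two functions
on $R^2$ by
\begin{equation}\label{eq:fe}
 f(z,w)=\sum_{u\,:\,z=u-Tuw}F(u),\qquad
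 e(z,w)=\sum_{u\,:\,z=-Tuw}F(u).
\end{equation}
Thus $f$ is a signed sum of $N$ lines, and $e$ is the signed sum of
their parallels through the origin. Let $M$ and $E$ be the matrices
indexed by $R^2$ with
\[
 M_{gh}=f(g-h),\qquad E_{gh}=e(g-h).
\]

Choose $\alpha_1,\dots,\alpha_{q+1}\in\mathrm{GL}_2(\F_q)$ whose first
rows span the $q+1$ distinct lines of $\F_q^2$. They act on $R^2$,
viewed as column vectors. Let $P_i$ be the permutation matrix given by
$(P_is)(g)=s(\alpha_ig)$ for $s\in\CC^{R^2}$, and put
\begin{equation}\label{eq:A}
 A=\sum_{a=1}^{k}P_aEP_a^\T-\sum_{b=1}^{k}P_{k+b}EP_{k+b}^\T.
\end{equation}
Given a lift $W$ of a core $S$ indexed by $X$, our matrix is
\begin{equation}\label{eq:B}
 B=I_m\otimes A+Y+Y^\T,\qquad
 Y=\sum_{x,y\in X}\ \sum_{a,b=1}^{k}W_{(x,a),(y,b)}\,
 \varepsilon_x\varepsilon_y^\T\otimes P_aMP_{k+b}^\T,
\end{equation}
where the $\varepsilon_x$ are the standard basis vectors of $\CC^X$.

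\begin{lemma}\label{lem:entries}
All entries of $M$ are $\pm1$. The matrix $A$ is symmetric, with zero
diagonal and all other entries $\pm1$.
\end{lemma}

\begin{proof}
Since $1-Tw$ is a unit, the first sum in \eqref{eq:fe} has exactly one
term, so $f(z,w)=\pm1$.

We use the following fact here and in the next lemma. Let $r,r'\in R$
with $\nu(r)=j<t$.
\begin{itemize}
 \item[$(*)$] The equation $Tru=r'$ has a solution $u\in R$ exactly
 when $\nu(r')>j$. In that case it determines $u_0,\dots,u_{t-j-2}$ and
 leaves $u_{t-j-1},\dots,u_{t-1}$ free.
\end{itemize}
Indeed, $Tr$ is $T^{j+1}$ times a unit, so multiplication by it has
image $T^{j+1}R$ and kernel $T^{t-j-1}R$.

By \eqref{eq:phi}, summing $F$ over a free coefficient contributes a
factor $1$. Hence $e(0,0)=1$, and for $(z,w)\ne(0,0)$ we have
$e(z,w)=\pm1$ if $\nu(z)>\nu(w)$ and $e(z,w)=0$ otherwise. The
inequality $\nu(z)>\nu(w)$ says that $(z,w)$ has direction
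$\langle(0,1)\rangle$. Also $e(-g)=e(g)$, directly from \eqref{eq:fe}.

The $(g,h)$ entry of $P_iEP_i^\T$ is $e(\alpha_i(g-h))$, so this matrix
is symmetric with unit diagonal. For $g\ne h$ the entry is nonzero
exactly when the first row of $\alpha_i$ annihilates the direction of
$g-h$, and this happens for exactly one $i$. The claims about $A$ now
follow from \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:id}
There is a subspace $U$ of $\CC^{R^2}$ such that
\begin{enumerate}
 \item[(a)] $\one^\perp$ is the orthogonal direct sum of
 $P_1U,\dots,P_{q+1}U$;
 \item[(b)] $M$, $M^\T$ and $E$ commute, send $\one$ to $N\one$,
 preserve $U$, and vanish on $\one^\perp\cap U^\perp$;
 \item[(c)] on $U$ we have $MM^\T=(q+1)N^2I$ and $E^2=N^2I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Psi(u)=\psi(u_{t-1})$ for $u\in R$. Every nonzero ideal of $R$
contains $T^{t-1}\F_q$, so $\sum_{w\in R}\Psi(rw)=0$ for $r\ne0$. The
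additive characters of $R^2$ are therefore the functions
$\Psi_\gamma(z,w)=\Psi(\xi z+\eta w)$, one for each row vector
$\gamma=(\xi,\eta)\in R^2$. Let
\[
 K=\{(\xi,\eta):\nu(\eta)>\nu(\xi)\}
\]
be the set of vectors with direction $\langle(1,0)\rangle$, and let $U$
be the span of the $\Psi_\gamma$ with $\gamma\in K$. We have
$P_i\Psi_\gamma=\Psi_{\gamma\alpha_i}$, and $K\alpha_i$ consists of the
vectors whose direction is spanned by the first row of $\alpha_i$. These
sets partition $R^2\setminus\{0\}$, which proves (a).

Write $\hat f(\gamma)=\sum_gf(g)\Psi_\gamma(g)$, and similarly for $e$.
Each $\Psi_\gamma$ is an eigenvector of $M^\T$, $M$ and $E$, with
eigenvalues $\hat f(\gamma)$, $\overline{\hat f(\gamma)}$ and
$\hat e(\gamma)$ respectively. In particular the three matrices commute.
Substituting \eqref{eq:fe} and summing over $w$ gives
\[
 \hat f(\xi,\eta)=N\sum_{u\,:\,T\xi u=\eta}F(u)\Psi(\xi u),\qquad
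 \hat e(\xi,\eta)=N\sum_{u\,:\,T\xi u=\eta}F(u).
\]
Both equal $N$ at the origin, and both sums are empty outside
$K\cup\{0\}$. This proves (b).

Now let $(\xi,\eta)\in K$, and put $j=\nu(\xi)$ and $l=t-j-1$. By $(*)$,
in these sums the $u_i$ with $i<l$ are fixed and the others are free.
Hence $\hat e(\xi,\eta)=\pm N$. For $\hat f$, note that
\[
 F(u)\Psi(\xi u)=\prod_{i<t}\phi(u_i)\,\psi(\xi_{t-1-i}\,u_i).
\]
The factors with $i<l$ are constants of modulus $1$. For $i>l$ we have
$\xi_{t-1-i}=0$, so the sum over $u_i$ is $1$. For $i=l$ we have
$\xi_{t-1-l}=\xi_j\ne0$, so the sum over $u_l$ has modulus $\sqrt{q+1}$
by \eqref{eq:phi}. Thus $|\hat f(\xi,\eta)|^2=(q+1)N^2$, and (c)
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The matrix $B$ in \eqref{eq:B} is symmetric of order $mN^2$, and its
diagonal blocks equal $A$. By the definition of a lift, its $(x,y)$
block for $x\ne y$ is $S_{xy}$ times a single matrix
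$P_aMP_{k+b}^\T$ or its transpose. So by Lemma~\ref{lem:entries}, $B$
has zero diagonal and all other entries $\pm1$.

Lemma~\ref{lem:id}(b) gives $A\one=0$ and
$B(s\otimes\one)=N(Ss)\otimes\one$ for $s\in\CC^X$. Hence $B\one=0$ and
\[
 B^2(s\otimes\one)=N^2\bigl((mI-J)s\bigr)\otimes\one
 =(mN^2I-J)(s\otimes\one).
\]

It remains to show that $B^2=mN^2I$ on $\CC^X\otimes\one^\perp$. By
Lemma~\ref{lem:id}(a), a vector in this space has a unique expression
\[
 \sum_{x,a}\varepsilon_x\otimes P_a\,s_{xa}
 +\sum_{y,b}\varepsilon_y\otimes P_{k+b}\,s'_{yb},
 \qquad s_{xa},s'_{yb}\in U.
\]
For $i\ne j$ the space $P_i^\T P_jU$ lies in $\one^\perp\cap U^\perp$,
where $M$, $M^\T$ and $E$ vanish. In the coordinates $(s,s')$,
therefore, $B$ acts as
\[
 \begin{pmatrix}I\otimes E&W\otimes M\\
 W^\T\otimes M^\T&-I\otimes E\end{pmatrix},
\]
with $M$, $M^\T$ and $E$ restricted to $U$. The off-diagonal blocks of
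its square vanish, because $E$ commutes with $M$ and $M^\T$. By
Lemma~\ref{lem:id}(c), both diagonal blocks of the square are
$\bigl(1+c(q+1)\bigr)N^2I=mN^2I$.
\end{proof}

\begin{remark}
The lemma reaches every order that is possible in the characteristic of
$\F_q$. Indeed, let $q=p^r$ with $p$ prime. A decomposition as in
Lemma~\ref{lem:id}(a) on $p^n$ points requires $q+1$ to divide $p^n-1$.
Since $p$ has order $2r$ modulo $q+1$, this makes $p^n$ an even power
of~$q$.
\end{remark}

\section{Lifts of cores}\label{sec:lifts}

In weight $1$ the signs of the core impose no condition.

\begin{proposition}\label{prop:one}
Every core of order $m>1$ has a lift of weight $1$.
\end{proposition}

\begin{proof}
Take $X=\Z/m\Z$ and $k=(m-1)/2$. Put $W_{(x,a),(x+a,a)}=S_{x,x+a}$ for
$x\in X$ and $1\le a\le k$, and let all other entries be $0$. This is a
signed permutation matrix, and each $2$-subset of $X$ is $\{x,x+a\}$ for
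exactly one pair $(x,a)$.
\end{proof}

For larger weights, let $m=2ck+1\equiv1\pmod4$ be a prime power and let
$\chi$ be the quadratic character of $\F_m$. The \emph{Paley core} has
entries $S_{xy}=\chi(x-y)$. We lift it by the cyclotomic method that
Wilson \cite{Wilson} used for difference families.

\begin{lemma}\label{lem:label}
Let $H$ be a weighing matrix of weight $c$ whose order $n$ divides $k$,
and let $\Lambda$ be the subgroup of index $cn$ in $\F_m^*$. Suppose
that $x_1,\dots,x_n,y_1,\dots,y_n\in\F_m$ satisfy
$\chi(x_i-y_j)=H_{ij}$ whenever $H_{ij}\ne0$, and that these $cn$
differences lie in distinct cosets of $\Lambda$. Then the Paley core of
order $m$ has a lift of weight $c$.
\end{lemma}

\begin{proof}
The order $2k/n$ of $\Lambda$ is even, so $-1\in\Lambda$. Let
$\Lambda_0$ contain one element from each pair
$\{\lambda,-\lambda\}\subseteq\Lambda$, and identify $\{1,\dots,k\}$
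with $\Lambda_0\times\{1,\dots,n\}$. For each $z\in\F_m$ and
$\lambda\in\Lambda_0$, place a copy of $\chi(\lambda)H$ on the rows
$(\lambda x_i+z,(\lambda,i))$ and the columns
$(\lambda y_j+z,(\lambda,j))$, where $1\le i,j\le n$. Every row and
every column belongs to exactly one copy, so with zeros elsewhere we
obtain a weighing matrix of weight $c$.

Its nonzero entries are
$\chi(\lambda)H_{ij}=\chi\bigl((\lambda x_i+z)-(\lambda y_j+z)\bigr)$,
which gives (ii). The elements $\pm\lambda(x_i-y_j)$ with
$\lambda\in\Lambda_0$ and $H_{ij}\ne0$ run through $\F_m^*$ exactly
once, which gives (i).
\end{proof}

\begin{proposition}\label{prop:weil}
Let $H$ be a weighing matrix of weight $c$ whose order $n$ divides $k$
and whose entries sum to zero. If $m\ge c^2(cn)^{2c}$, then the Paley
core of order $m$ has a lift of weight $c$.
\end{proposition}

\begin{proof}
Put $d=cn$. Half of the $d$ nonzero entries of $H$ are positive, so we
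can assign distinct $d$th roots of unity $\omega_{ij}$ to them with
$\omega_{ij}^{d/2}=H_{ij}$. Let $\rho$ be a multiplicative character of
$\F_m$ of order $d$, with $\rho(0)=0$; then $\rho^{d/2}=\chi$. Choose
distinct $x_1,\dots,x_n\in\F_m$. By Lemma~\ref{lem:label} it suffices to
find, for each column $j$, an element $y$ with $\rho(x_i-y)=\omega_{ij}$
for the $c$ indices $i$ with $H_{ij}\ne0$.

Let $Z$ be the number of such $y$, and let $i$ run over these indices.
Then
\[
 d^cZ=\sum_{(r_i)\in\{1,\dots,d\}^c}\ \prod_i\omega_{ij}^{-r_i}
 \sum_{y\in\F_m}\rho\Bigl(\prod_i(x_i-y)^{r_i}\Bigr).
\]
The term with all $r_i=d$ is $m-c$. In every other term the polynomial
has $c$ distinct roots and is not a constant times a $d$th power, so the
inner sum has modulus at most $(c-1)\sqrt m$ by Weil's bound
\cite[Theorem~5.41]{LN}. Since $\sqrt m\ge cd^c$, we get
\[
 d^cZ\ge m-c-(c-1)d^c\sqrt m\ge d^c\sqrt m-c>0.\qedhere
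\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lift} we need only a lift of weight $c$, where
$k=(q+1)/2$. In case (a) it comes from Proposition~\ref{prop:one}.

In case (b), let $n_0$ be the least power of $2$ with $n_0\ge c$. When
the order is a power of $2$, weighing matrices exist in every weight up
to the order \cite{GPW}, so there is one, $H_0$, of order $n_0$ and
weight $c$. The entries of $H=H_0\oplus(-H_0)$ sum to zero. Its order
$n=2n_0$ is less than $4c$, and it divides $k$ because $4n_0$ divides
$q+1$. Finally,
\[
 m>cq\ge c(2c)^{4c+1}>c^2(cn)^{2c},
\]
so Proposition~\ref{prop:weil} applies.

In case (c) we use Lemma~\ref{lem:label} with $n=4$. For $m=17$ we have
$c=2$, $k=4$ and $\Lambda=\{\pm1\}$. Take $(x_i)=(0,1,0,1)$,
$(y_j)=(-1,-3,-5,-7)$ and
\[
 H=\begin{pmatrix}1&-1\\1&1\end{pmatrix}\oplus
 \begin{pmatrix}-1&-1\\-1&1\end{pmatrix}.
\]
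The differences in the two blocks are
$\left(\begin{smallmatrix}1&3\\2&4\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}5&7\\6&8\end{smallmatrix}\right)$. The nonzero
squares mod $17$ are $\pm1,\pm2,\pm4,\pm8$, so the hypotheses hold.

For $m=73$ we have $c=3$ and $k=12$, and $\Lambda$ has index $12$. Take
$(x_i)=(0,1,31,-9)$ and $(y_j)=(-28,1,3,5)$. The differences $x_i-y_j$
with $i\ne j$, their logarithms mod $12$ to the primitive root $5$, and
the matrix $H$ of their quadratic characters are
\begingroup\small\setlength{\arraycolsep}{4pt}
\[
 \begin{pmatrix}
 \cdot&-1&-3&-5\\ 29&\cdot&-2&-4\\ 59&30&\cdot&26\\ 19&-10&-12&\cdot
 \end{pmatrix},\qquad
 \begin{pmatrix}
 \cdot&0&6&1\\ 11&\cdot&8&4\\ 5&3&\cdot&7\\ 2&9&10&\cdot
 \end{pmatrix},\qquad
 H=\begin{pmatrix}
 0&1&1&-1\\ -1&0&1&1\\ -1&-1&0&-1\\ 1&-1&1&0
 \end{pmatrix}.
\]
\endgroup
The twelve logarithms are distinct and $HH^\T=3I$, as required.
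\end{proof}

\section{Equivalent forms}\label{sec:equiv}

Let $v=mq^{2t}$ be as in Theorem~\ref{thm:main}, let $B$ be the core
\eqref{eq:B}, and let $C$ be the conference matrix obtained by bordering
it. We list the objects that well-known correspondences attach to $C$.

The matrix $(J-I-B)/2$ is the adjacency matrix of a conference graph on
$v$ vertices. The triples on which the product of the three entries of
$C$ is $-1$ form a regular two-graph on $v+1$ points. Its double cover is
a distance-regular graph on $2v+2$ vertices with intersection array
$\bigl\{v,\frac{v-1}2,1;1,\frac{v-1}2,v\bigr\}$; see
\cite[\S8.10]{BvM} and \cite{Taylor}.

The matrix $\frac12(I+C/\sqrt v)$ is an orthogonal projection of rank
$(v+1)/2$. Twice this projection is thus the Gram matrix of a real
equiangular tight frame of $v+1$ vectors in $\R^{(v+1)/2}$, with inner
products $\pm1/\sqrt v$.

Lastly,
$\left(\begin{smallmatrix}C+I&C-I\\ C-I&-C-I\end{smallmatrix}\right)$ is
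a symmetric Hadamard matrix of order $2(mq^{2t}+1)$, and Turyn's theorem
\cite{Turyn} turns $C$ into symmetric conference matrices of order
$(mq^{2t})^j+1$ for all $j\ge1$.

{\small
\begin{thebibliography}{14}

\bibitem{BvM}
A.~E. Brouwer and H. Van Maldeghem,
\emph{Strongly Regular Graphs},
Cambridge University Press, 2022.

\bibitem{Survey}
D.~\v{Z}. \DJ{}okovi\'c, I.~S. Kotsireas, K. Kumar, P. \'O~Cath\'ain,
and J. Seberry,
Skew and symmetric Hadamard matrices,
preprint, 2026. arXiv:2612.12658.

\bibitem{GPW}
A.~V. Geramita, N.~J. Pullman, and J.~S. Wallis,
Families of weighing matrices,
\emph{Bulletin of the Australian Mathematical Society} \textbf{10}
(1974), 119--122.

\bibitem{Gritsenko}
O. Gritsenko,
On strongly regular graph with parameters $(65;32;15;16)$,
preprint, 2021. arXiv:2102.05432.

\bibitem{LeungMa}
K.~H. Leung and S.~L. Ma,
Partial difference sets with Paley parameters,
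\emph{Bulletin of the London Mathematical Society} \textbf{27} (1995),
553--564.

\bibitem{LN}
R. Lidl and H. Niederreiter,
\emph{Finite Fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{Mathon}
R. Mathon,
Symmetric conference matrices of order $pq^2+1$,
\emph{Canadian Journal of Mathematics} \textbf{30} (1978), 321--331.

\bibitem{Polhill}
J. Polhill,
Paley partial difference sets in groups of order $n^4$ and $9n^4$ for
any odd $n>1$,
\emph{Journal of Combinatorial Theory, Series A} \textbf{117} (2010),
1027--1036.

\bibitem{SW}
J. Seberry and A.~L. Whiteman,
New Hadamard matrices and conference matrices obtained via Mathon's
construction,
\emph{Graphs and Combinatorics} \textbf{4} (1988), 355--377.

\bibitem{SZ}
J. Seberry and X.-M. Zhang,
Regular sets of matrices and applications,
\emph{Graphs and Combinatorics} \textbf{9} (1993), 185--195.

\bibitem{Taylor}
D.~E. Taylor,
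Regular 2-graphs,
\emph{Proceedings of the London Mathematical Society (3)} \textbf{35}
(1977), 257--274.

\bibitem{Turyn}
R.~J. Turyn,
On $C$-matrices of arbitrary powers,
\emph{Canadian Journal of Mathematics} \textbf{23} (1971), 531--535.

\bibitem{Verma}
H. Verma,
A symmetric conference matrix of order 86,
preprint, 2026. arXiv:2610.08893.

\bibitem{Wilson}
R.~M. Wilson,
Cyclotomy and difference families in elementary abelian groups,
\emph{Journal of Number Theory} \textbf{4} (1972), 17--47.

\end{thebibliography}
}
\end{document}
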